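# Density estimation in Korobov spaces of finite order: non-negativity halves the exponent of the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the sample complexity of nonparametric density estimation depends on the dimension $d$ when the density has mixed smoothness and interactions of order at most $k$. All variables play the same role, and no sparsity is assumed. There are about $d^k$ interactions, and every linear estimator needs order $d^k$ samples. We prove that the sample complexity at any fixed small accuracy is only $d^{\lfloor k/2\rfloor}$, up to logarithmic factors, and that a polynomial-time estimator attains it. The saving comes from non-negativity, which forces all interactions of order above $k/2$ to have approximately low rank. We derive this from a dimension-free existence theorem for random vectors with prescribed cumulants. The results extend to densities on $\mathbb R^d$ with unknown marginals.

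**Key words.** density estimation, tractability, Korobov space, finite-order weights, non-negative polynomials, cumulants

**MSC codes.** 62G07, 65D40, 62C20

## 1. Introduction

Estimating a density from a sample quickly becomes difficult as the number of variables grows. Given independent random vectors $Y_1,\dots,Y_M$ with a density $f$ in $d$ variables, we look for an estimator $\bar f$ whose mean integrated squared error (MISE) satisfies
$$\mathbb E\int|\bar f(x)-f(x)|^2\,dx\le\varepsilon^2 .$$
In high dimensions the main question is how the required sample size $M$ grows with $d$.

Mixed smoothness of order $\alpha$ removes $d$ from the exponent of $M$. Kazashi and Nobile [11] obtained rates arbitrarily close to $M^{-2\alpha/(2\alpha+1)}$ in Korobov spaces, with constants independent of $d$ when the weights decay fast enough. Ye, Tan, Wang and He [22] carried this rate to $\mathbb R^d$ with their periodic scaled Korobov kernel (PSKK) method. Their bound contains a power of $\log M$ whose exponent is proportional to $d$, and they list this dependence first among the remaining challenges. They also object to decaying weights, which rank the variables by importance although a density often has no such ranking. This leaves open how many samples are needed when all variables matter equally.

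The standard model for that situation uses finite-order weights [17, 21]. The function is then a sum of terms that each depend on at most $k$ variables, and every group of $k$ variables may occur. For binary data this is Bahadur's model [1]. Among non-increasing weights that depend only on the size of the group, finite order is necessary for polynomial tractability (Remark 4.6). Other structural assumptions for distribution estimation are studied in [7, 9, 20].

A space of order $k$ has about $d^k$ components, so one expects to need $d^k$ samples. This is correct for regression with Gaussian noise. It is also correct for every density estimator that is linear in the empirical measure. Such estimators include kernel density estimators with a fixed bandwidth, the estimator of [11], and the PSKK estimator before its positive part is taken.

We show that the true exponent is $\lfloor k/2\rfloor$. Let $M^*(\varepsilon,d)$ be the minimal sample size over a ball of the space, and let $M^{\rm lin}(\varepsilon,d)$ be the minimal sample size for linear estimators. For all $k\ge2$, $d\ge k$ and small $\varepsilon$, Theorem 4.5 gives
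$$c\,d^{\lfloor k/2\rfloor}\varepsilon^{-2}\le M^*(\varepsilon,d)\le d^{\lfloor k/2\rfloor}\Big(\frac{\log d}{\varepsilon}\Big)^{C},\qquad M^{\rm lin}(\varepsilon,d)\ge c\,d^{k}\varepsilon^{-2},$$
where $c$ and $C$ do not depend on $d$ or $\varepsilon$. The upper bound is attained in polynomial time. For example, a density with arbitrary pair and triple interactions can be estimated from a number of samples nearly linear in $d$. Theorem 5.2 gives the same exponent on $\mathbb R^d$ with unknown marginals, for the copula density when $k\ge2$ and for the density itself in total variation when $k\ge4$.

The square of a function of order $\lfloor k/2\rfloor$ is non-negative, and this gives the lower bound. The difficulty lies in the upper bound, because non-negative polynomials are far more numerous than sums of squares [2]. We approach it by duality. We construct a random vector with any prescribed cumulants whose flattenings are small in operator norm (Theorem 3.2). Averaging a non-negative polynomial over this vector shows that its high-order coefficient tensors have small nuclear norm (Theorem 3.4).

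The closest result we know is that of Eskenazis and Ivanisvili [6], who learn polynomials of fixed degree with values in $[-1,1]$ from $\mathcal O(\log d)$ samples. They use the Bohnenblust–Hille inequality, which needs a two-sided bound. A density is bounded on one side only, and its coefficients need not be sparse. For non-negative polynomials, hypercontractivity bounds the Euclidean norm of the coefficients (see [15]), which does not reduce the count $d^k$.

Several ingredients come from earlier work. The vector in Theorem 3.2 is a multivariate Cornish–Fisher transformation [4], and the ordering argument in Lemma 3.1 follows the method of Mingo and Speicher [13]. Splitting a tensor into a structured part and a part with small flattenings appears in [5, 10]. Our estimator uses Gram matrices of flattenings as in [14] and a selector of the type in [3].

The paper is organized as follows. Section 2 fixes the notation. Section 3 establishes the structure of non-negative polynomials. Section 4 determines the sample complexity on the cube, and Section 5 treats $\mathbb R^d$. Section 6 discusses the implementation, and Section 7 concludes. Three technical lemmas are proved in the appendices.

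## 2. Notations and backgrounds

We write $\{1{:}d\}=\{1,\dots,d\}$. Throughout, $k\ge2$ is a fixed integer and $m=\lfloor k/2\rfloor$. The positive constants $c$ and $C$ may change from line to line. In Section 3 they depend only on $k$. Afterwards they may also depend on the fixed parameters of the class, but never on the dimension or the accuracy.

### 2.1. Korobov spaces of finite order

Let $e_0=1$. Let $(e_h)_{h\ge1}$ be either the trigonometric system on $[0,1]$,
$$e_{2l-1}(t)=\sqrt2\cos(2\pi lt),\qquad e_{2l}(t)=\sqrt2\sin(2\pi lt),$$
or the cosine system $e_h(t)=\sqrt2\cos(\pi ht)$. In both cases $|e_h|\le\sqrt2$ and $|e_h'|\le9h$. For $\boldsymbol h\in\mathbb N_0^d$, let $\hat g(\boldsymbol h)$ be the coefficient of $\prod_je_{h_j}(x_j)$ in $g\in L^2([0,1]^d)$.

**Definition 2.1.** For $\alpha,R>0$, the class $\mathcal G_d=\mathcal G_d(k,\alpha,R)$ consists of the probability densities $g\in L^2([0,1]^d)$ such that $\hat g(\boldsymbol h)=0$ whenever $\boldsymbol h$ has more than $k$ nonzero entries, and
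$$\sum_{\boldsymbol h\ne\boldsymbol 0}\hat g(\boldsymbol h)^2\prod_{j=1}^d\max(1,h_j)^{2\alpha}\le R^2 .$$

The trigonometric system gives the Korobov space with weights $1$ up to order $k$ and $0$ beyond, with norm equivalence constants independent of $d$. The cosine system gives its non-periodic counterpart.

Let $M^*(\varepsilon,d)$ be the least $M$ for which some estimator has MISE at most $\varepsilon^2$ for all $g\in\mathcal G_d$. Define $M^{\rm lin}(\varepsilon,d)$ in the same way for estimators $M^{-1}\sum_i\mathcal L(\cdot,Y_i)$ with an arbitrary non-random kernel $\mathcal L$.

### 2.2. Tensors and their flattenings

A tensor of order $n$ is an element $A$ of $(\mathbb R^D)^{\otimes n}$. We call its $n$ index positions *legs* and write $\|A\|$ for its Euclidean norm. For $S\subset\{1{:}n\}$, the *flattening* $A_{[S]}$ is the matrix whose rows are indexed by the legs in $S$ and whose columns are indexed by the others. We abbreviate $A_{[\{1{:}s\}]}$ to $A_{[s]}$. Put
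$$\|A\|_\flat=\max_{\emptyset\ne S\subsetneq\{1{:}n\}}\|A_{[S]}\|_{\rm op}\quad(n\ge2),\qquad \|A\|_\flat=\max_i|A_i|\quad(n=1).$$
Symmetrization increases neither $\|\cdot\|$ nor $\|\cdot\|_\flat$. For symmetric $A$ with $n\ge2$, it suffices to take the maximum over $A_{[s]}$ with $1\le s\le n/2$.

Let $\|\cdot\|_\sharp$ be the dual norm of $\|\cdot\|_\flat$. For $n=1$ it is the $\ell_1$-norm. For $n\ge2$ it is a nuclear norm: its unit ball is the convex hull of the products $u\otimes v$ of two unit tensors of positive orders, with the legs permuted arbitrarily.

If $a$ has order $l\le n$, then $A[a]$ is the contraction of the first $l$ legs of $A$ with $a$. The slice $A[i]$ is obtained by fixing the first index to be $i$.

**Lemma 2.2.** If $\|a\|\le1$ and $\delta>0$, then $a=a'+a''$ with $\|a'\|\le1$, $\|a'\|_\flat\le\delta$ and $\|a''\|_\sharp\le1/\delta$.

*Proof.* Let $a'$ be the Euclidean projection of $a$ onto $\{\|\cdot\|_\flat\le\delta\}$. Then $\langle a',a''\rangle=\delta\|a''\|_\sharp$. The claims follow from $\|a'\|^2+2\langle a',a''\rangle\le\|a\|^2$. ∎

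### 2.3. Probabilistic tools

A polynomial $P$ of degree at most $n$ in independent standard Gaussian or Rademacher variables satisfies the hypercontractive inequalities
$$\|P\|_{L^p}\le(p-1)^{n/2}\|P\|_{L^2}\quad(p\ge2),\qquad\|P\|_{L^2}\le3^n\|P\|_{L^1}.\tag{2.1}$$
The second follows from the first with $p=4$ by Hölder's inequality.

We also use the diagram formula [16]. The joint cumulant of $n$ Wick products of centred jointly Gaussian variables is a sum over the pairings of all their factors. Only those pairings occur that pair no two factors of the same Wick product and that connect the $n$ products. Each contributes the product of the covariances of its pairs.

Finally, for independent centred random $D_1\times D_2$ matrices $S_i$, Tropp [18, Theorem I] proved
$$\Big(\mathbb E\Big\|\sum_iS_i\Big\|_{\rm op}^2\Big)^{1/2}\le\sqrt{\ell v}+\ell\Big(\mathbb E\max_i\|S_i\|^2_{\rm op}\Big)^{1/2}.\tag{2.2}$$
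Here $\ell=4(1+2\lceil\log(D_1+D_2)\rceil)$, and $v$ is the larger of $\|\sum_i\mathbb ES_iS_i^\top\|_{\rm op}$ and $\|\sum_i\mathbb ES_i^\top S_i\|_{\rm op}$.

## 3. Non-negative polynomials on a box

### 3.1. Random vectors with prescribed cumulants

Consider a connected multigraph without loops on the vertices $\{1{:}n\}$, $n\ge2$. Place at each vertex $v$ a tensor $B_v$ with one leg for each incident edge and one further, external leg. Summing over the indices on the edges gives a tensor $B$ of order $n$.

**Lemma 3.1.** $\|B\|_\flat\le\prod_v\|B_v\|_\flat$.

*Proof.* Fix $\emptyset\ne S\subsetneq\{1{:}n\}$. List the vertices of $S$ in order of decreasing graph distance to $S^c$. Then list the vertices of $S^c$ in order of increasing distance to $S$. By connectivity, each vertex of $S$ has a later neighbour and each vertex of $S^c$ has an earlier one.

Orient every edge from its earlier to its later endpoint. Orient the external legs inwards at $S$ and outwards at $S^c$. Every vertex now has both incoming and outgoing legs, so $B_v$ maps the former to the latter with operator norm at most $\|B_v\|_\flat$. The matrix $B_{[S]}^\top$ is the composition of these maps in the listed order, each tensored with the identity on the other open legs. ∎

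**Theorem 3.2.** There is $c_k\in(0,1]$, depending only on $k$, with the following property. Let $D\ge1$, and let $G_n$, $2\le n\le k$, be symmetric tensors of order $n$ with $\|G_n\|_\flat\le c_k$. Then there is a centred random vector $X\in\mathbb R^D$ with cumulant tensors
$$\kappa_2(X)=I+G_2,\qquad\kappa_n(X)=G_n\quad(3\le n\le k).$$
Its coordinates are polynomials of degree at most $k-1$ in a standard Gaussian vector.

*Proof.* Let $Z$ be standard Gaussian in $\mathbb R^D$. For symmetric tensors $A=(A_2,\dots,A_k)$, put
$$X_i=Z_i+\sum_{l=2}^k\ \sum_{i_2,\dots,i_l}A_l(i,i_2,\dots,i_l)\,{:}Z_{i_2}\cdots Z_{i_l}{:}\,,$$
where the colons denote Wick products. By the diagram formula, $\kappa_n(X)$ is a sum of at most $N_k$ tensors of the kind in Lemma 3.1, with $N_k$ independent of $D$. Each vertex carries one of the $A_l$ or the identity matrix $I$, and $\|I\|_\flat=1$.

A vertex carrying $I$ has degree one. Hence a connected diagram without any $A_l$ exists only for $n=2$, and it contributes $I$. A connected diagram with exactly one $A_l$ is a star centred at that vertex, so $l=n$. There are $n\cdot(n-1)!$ such diagrams, and each contributes $A_n$. Therefore
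$$\kappa_n(X)=\mathbf 1_{\{n=2\}}I+n!\,A_n+Q_n(A).$$
Here $Q_n(A)$ is symmetric. It is a sum of at most $N_k$ terms, each multilinear in at least two and at most $k$ tensors taken from $A$.

Set $c_k=1/(kN_k)$ and consider the ball $\max_l\|A_l\|_\flat\le c_k$. By Lemma 3.1, on this ball $\|Q_n(A)\|_\flat\le N_kc_k^2\le c_k$, and $Q_n$ has Lipschitz constant at most $kN_kc_k=1$. So the map
$$A\mapsto\big((G_n-Q_n(A))/n!\big)_{2\le n\le k}$$
sends the ball into itself with Lipschitz constant at most $1/2$. Its fixed point gives the required $X$. ∎

### 3.2. Low rank of the interactions of high order

Let $0<b\le1$. Call a polynomial $F$ on $\mathbb R^D$ *$b$-admissible* if it has degree at most $k$, is affine in each variable, and is non-negative on $[-b,b]^D$. Put
$$T_n=\nabla^nF(0),\qquad\Lambda=(2+\log D)/b .$$
The tensors $T_n$ are symmetric and vanish whenever two indices coincide. Since $\Lambda\ge2$, constants can be absorbed into powers of $\Lambda$.

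Let $\sigma$ be uniform on $\{-1,1\}^D$. For distinct indices, $b^nT_n(i_1,\dots,i_n)=\mathbb E[F(b\sigma)\sigma_{i_1}\cdots\sigma_{i_n}]$. Also $\mathbb E|F(b\sigma)|=F(0)$. Together with (2.1) this gives
$$|T_n(i_1,\dots,i_n)|\le b^{-n}F(0),\qquad\|T_n\|\le\sqrt{n!}\,3^kb^{-n}F(0).\tag{3.1}$$

For symmetric tensors $G=(G_1,\dots,G_k)$ of orders $1,\dots,k$, define
$$\mathcal M_n(G)=\sum_\pi\bigotimes_{S\in\pi}G_{|S|}.$$
The sum runs over the set partitions $\pi$ of $\{1{:}n\}$, and $G_{|S|}$ occupies the legs in $S$. This is the formula that expresses moments through cumulants.

**Proposition 3.3.** There is $C_0=C_0(k)$ such that, if $F$ is $b$-admissible, $F(0)=1$ and $\|G_n\|_\flat\le\Lambda^{-C_0}$ for $1\le n\le k$, then
$$\sum_{n=1}^k\frac1{n!}\langle T_n,\mathcal M_n(G)\rangle\ge-2 .\tag{3.2}$$

*Proof.* Let $p=\lceil(k+1)\log_2(D+1)\rceil$ and $t=b/(6p^{k/2})$. Choose $C_0$ so that $\Lambda^{-C_0}\le\min(b/4,c_kt^k)$. Let $X$ be given by Theorem 3.2 for the tensors $t^{-n}G_n$, and put $\xi=G_1+tX$.

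The cumulants of $\xi$ are $G_1,\ t^2I+G_2,\ G_3,\dots,G_k$. Every term of $\mathbb E\xi^{\otimes n}$ that contains $I$ is orthogonal to $T_n$. So the left side of (3.2) equals $\mathbb EF(\xi)-1$.

By (3.1), $|F(y)|\le(D+1)^k\|y/b\|_\infty^k$ outside the box, and $F\ge0$ inside it. Since $p\ge k$,
$$F(y)\ge-(D+1)^k\sum_{i=1}^D|y_i/b|^p\qquad\text{for all }y\in\mathbb R^D.$$
We have $\mathbb EX_i^2\le2$, so (2.1) gives $\|\xi_i\|_{L^p}\le b/4+\sqrt2\,t\,p^{k/2}\le b/2$. Thus $\mathbb EF(\xi)\ge-(D+1)^kD\,2^{-p}\ge-1$. ∎

**Theorem 3.4.** Let $F$ be $b$-admissible with $F(0)=1$, and let $m<\nu\le n\le k$. For every tensor $a$ of order $n-\nu$ with $\|a\|\le1$,
$$\|T_n[a]\|_\sharp\le\Lambda^C .$$
In particular, $\|T_n\|_\sharp\le\Lambda^C$ for all $n>k/2$.

*Proof.* First let $n=\nu$. Take a symmetric $B$ of order $\nu$ with $\|B\|_\flat\le1$. Apply (3.2) with $G_\nu=-\Lambda^{-C_0}B$ and all other $G_l=0$. Because $2\nu>k$, only the term of order $\nu$ survives, and $\langle T_\nu,B\rangle\le2\,\nu!\,\Lambda^{C_0}$. By homogeneity, every $b$-admissible $F$ satisfies
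$$\|\nabla^\nu F(0)\|_\sharp\le\Lambda^CF(0).\tag{3.3}$$
If $F(0)=0$, this follows from (3.1).

Now let $l=n-\nu\ge1$. Put $w(\sigma)=\sum a(i_1,\dots,i_l)\sigma_{i_1}\cdots\sigma_{i_l}$, summed over distinct indices, so that $\mathbb Ew^2\le l!$. Let $w_\pm$ be the positive and negative parts of $w$, and define
$$F_\pm(y)=\mathbb E\big[F(y+b\sigma/2)\,w_\pm(\sigma)\big].$$
Both polynomials are $(b/2)$-admissible. By the Cauchy–Schwarz inequality and (2.1), $F_+(0)+F_-(0)\le3^k\sqrt{l!}$. Since $F$ is affine in each variable,
$$F_+(y)-F_-(y)=(b/2)^l\langle\nabla^lF(y),a\rangle .$$
Hence $\nabla^\nu F_+(0)-\nabla^\nu F_-(0)=(b/2)^lT_n[a]$. Apply (3.3) to $F_+$ and $F_-$. ∎

For odd $k$ we need one more fact: the top tensor cannot be spread over many small slices.

**Theorem 3.5.** Let $k$ be odd, and let $F$ be $b$-admissible with $F(0)=1$. If $0<\iota\le1$ and $\|T_k[i]\|\le\iota$ for all $i$, then
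$$\|T_k\|\le\Lambda^C\iota^{\theta},\qquad\theta=(k+1)^{-k}.$$

*Proof.* Let $a_1,\dots,a_r$ be tensors of positive orders $n_1+\dots+n_r=k$ with $\|a_l\|\le1$. We first show that
$$|\langle T_k,a_1\otimes\dots\otimes a_r\rangle|\le\Lambda^C\delta^{1/k}\qquad\text{if }\|a_l\|_\flat\le\delta\text{ for all }l.\tag{3.4}$$
We may assume that the $a_l$ are symmetric. For signs $\omega_1,\dots,\omega_r$, put
$$G_n=\sum_{l:\,n_l=n}\omega_la_l,\qquad p_n=\frac1{n!}\langle T_n,\mathcal M_n(G)\rangle .$$
By (3.1), $|p_n|\le\Lambda^C$. Let $\lambda_0=(k\delta\Lambda^{C_0})^{-1/k}$.

If $\lambda_0\ge1$, apply (3.2) to the tensors $\lambda^nG_n$ with $\lambda=\pm\lambda_0$. This gives $\sum_np_n\lambda^n\ge-2$. As $k$ is odd, one of the two signs yields
$$|p_k|\lambda_0^k\le2+\sum_{n<k}|p_n|\lambda_0^n .$$
So $|p_k|\le\Lambda^C/\lambda_0\le\Lambda^C\delta^{1/k}$. This bound is trivial if $\lambda_0<1$.

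Multiply $p_k$ by $\omega_1\cdots\omega_r$ and average over the signs. Only terms containing every $a_l$ an odd number of times remain. Their total order is $k$, so they contain every $a_l$ exactly once. The average is therefore $\langle T_k,a_1\otimes\dots\otimes a_r\rangle/\prod_ln_l!$, which proves (3.4).

Next let $\beta_r$ be the supremum of $|\langle T_k,a_1\otimes\dots\otimes a_r\rangle|$ over all products of $r$ factors of norm at most one, with no condition on $\|a_l\|_\flat$. Put $x_r=\max(\beta_r,\iota)$ for $r\le k$, and $x_{k+1}=\iota$.

Split each $a_l$ by Lemma 2.2 and replace the factors $a_l$ by $a_l'$ one at a time. The product of the $a_l'$ is bounded by (3.4). Each of the $r$ error terms contains one factor $a_l''$. By the description of the unit ball of $\|\cdot\|_\sharp$, such a term is at most $\beta_{r+1}/\delta$ if $n_l\ge2$, and at most $\iota/\delta$ if $n_l=1$. Thus
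$$\beta_r\le\Lambda^C\delta^{1/k}+kx_{r+1}/\delta .$$
The choice $\delta=x_{r+1}^{k/(k+1)}$ gives $x_r\le\Lambda^Cx_{r+1}^{1/(k+1)}$. Iterate from $r=k$ down to $r=1$, and use $\beta_1=\|T_k\|$. ∎

## 4. Density estimation in Korobov spaces of finite order

Let $Y$ have density $g\in\mathcal G_d$. Fix a frequency cut-off $K\ge1$, let $D=dK$, and put
$$\phi(x)=(e_h(x_j))_{1\le j\le d,\ 1\le h\le K}\in\mathbb R^D.$$
Let $\Phi_n(x)$ be $\phi(x)^{\otimes n}$ with an entry set to zero whenever two of its indices share the same $j$. The polynomial
$$F(y)=\int_{[0,1]^d}g(x)\prod_{j=1}^d\Big(1+\sum_{h=1}^Ky_{j,h}e_h(x_j)\Big)dx$$
has degree at most $k$ because $g$ has order $k$. It is non-negative on $[-b,b]^D$ for $b=1/(2K)$ because $g\ge0$. Hence Section 3 applies, with
$$F(0)=1,\qquad T_n=\mathbb E\Phi_n(Y),\qquad\Lambda=2K(2+\log D).$$
The entries of the $T_n$ are coefficients of $g$. By orthogonality, any tensors $\bar T_n$ satisfy
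$$\Big\|g-1-\sum_{n=1}^k\frac{\langle\bar T_n,\Phi_n\rangle}{n!}\Big\|_{L^2}^2\le R^2K^{-2\alpha}+\sum_{n=1}^k\frac{\|\bar T_n-T_n\|^2}{n!}.\tag{4.1}$$

### 4.1. Error bound for the coefficient tensors

We need two lemmas, which are proved in Appendices A and B. The second part of the first lemma is used only in Section 5.

**Lemma 4.1.** For $1\le n\le k$, $p\ge2$ and every tensor $B$ of order $n$,
$$\|\langle B,\Phi_n\rangle\|_{L^p([0,1]^d)}\le(CKp)^{n/2}\|B\| .$$
Let $\psi(x)=(\psi_j(x_j))_{j\le d}$, where the measurable maps $\psi_j:[0,1]\to[0,1]$ satisfy $\sum_j\sup_t|\psi_j(t)-t|^2\le\zeta^2\le1$. Then
$$\|\langle B,\Phi_n\circ\psi-\Phi_n\rangle\|_{L^p([0,1]^d)}\le\zeta\,(CK^3p)^{n/2}\|B\| .$$

**Lemma 4.2.** Let $\Xi$ be a random $D_1\times D_2$ matrix with mean $\Theta$. Suppose that $\|\langle B,\Xi\rangle\|_{L^p}\le Lp^{k/2}\|B\|$ for all $B$ and all $p\ge2$. Let $\bar\Xi$ and $\bar\Xi'$ be the means of two independent samples of size $N\ge D_*:=\max(D_1,\sqrt{D_1D_2})$. Then
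$$\mathbb E\|\bar\Xi\,\bar\Xi'^\top-\Theta\Theta^\top\|_{\rm op}\le CL^2(2+\log N)^C\sqrt{D_*/N}.$$

We state the next result for slightly biased observations. Suppose we observe independent copies of random tensors $\Xi_1,\dots,\Xi_k$ such that, for a fixed $C_1$ and all $B$ and $p\ge2$,
$$\|\langle B,\Xi_n\rangle\|_{L^p}\le\Lambda^{C_1}p^{k/2}\|B\|,\qquad\|\mathbb E\Xi_n-T_n\|\le\zeta .\tag{4.2}$$
For any function $w$ we have
$$\mathbb E|w(Y)|^p\le(1+R)\|w\|^p_{L^{2p}([0,1]^d)}.\tag{4.3}$$
So Lemma 4.1 shows that $\Xi_n=\Phi_n(Y)$ satisfies (4.2) with $\zeta=0$.

**Proposition 4.3.** There is $C$ such that the following holds for all $\eta,\delta\in(0,1)$. If (4.2) holds with $\zeta\le(\eta\delta/\Lambda)^C$, then $D^m(\Lambda/(\eta\delta))^C$ observations suffice to compute tensors $\bar T_n$ with $\max_n\|\bar T_n-T_n\|\le\eta$, with probability at least $1-\delta$.

*Proof.* Call a quantity *affordable* if, for all $\eta$ and $\delta$, it can be estimated to accuracy $\eta$ in the sense of the proposition. All constants will be uniform over the quantities considered. Let $\Lambda_1=\Lambda^C$ be a common upper bound for the norms in (3.1) and Theorem 3.4.

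*Step 1: Gram matrices.* Let $\Theta=T_n[a]$, where $\|a\|=1$ and $\Theta$ has order $\nu$ with $1\le\nu\le2m$. The observable $\Xi_n[a]$ satisfies (4.2) with $\Theta$ in place of $T_n$. For $0\le s\le\nu/2$, its flattening with $s$ row legs has $D_*\le D^m$. By Lemma 4.2 and Markov's inequality, $\Theta_{[s]}\Theta_{[s]}^\top$ is affordable in operator norm. The bias adds at most $\zeta(2\Lambda_1+\zeta)$ to the error. For $s=0$ this says that $\|\Theta\|^2$ is affordable.

*Step 2: contractions of order at most $2m$.* We prove by induction on $\nu$ that each such $\Theta$ is affordable in Euclidean norm. If $\nu\le m$, the mean of $N$ observations has variance at most $\Lambda^CD^m/N$, which suffices.

Let $m<\nu\le2m$, and put $\tau=\eta^2/(21\Lambda_1)$. For each $1\le s\le\nu/2$, use Step 1 to find a symmetric matrix $\Gamma$ within $\tau^2$ of $\Theta_{[s]}\Theta_{[s]}^\top$. Let $u_1,\dots,u_r$ be orthonormal eigenvectors for the eigenvalues of $\Gamma$ above $2\tau^2$, and let $P$ project onto their span. Then
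$$r\le\|\Theta\|^2/\tau^2\le\Lambda_1^2/\tau^2,\qquad\|(I-P)\Theta_{[s]}\|^2_{\rm op}\le3\tau^2 .$$

The row $u_l^\top\Theta_{[s]}$ equals $T_n[a\otimes u_l]$, which has order $\nu-s<\nu$. Using fresh observations and the induction hypothesis, estimate it by $v_l$ to accuracy $\tau/\sqrt r$. The matrix $W_s=\sum_lu_lv_l^\top$ then satisfies $\|W_s-\Theta_{[s]}\|_{\rm op}\le3\tau$.

Now choose any symmetric tensor $B$ with
$$\|B\|_\sharp\le2\Lambda_1,\qquad\|B_{[s]}-W_s\|_{\rm op}\le4\tau\quad(1\le s\le\nu/2).\tag{4.4}$$
By Theorem 3.4, $\Theta$ itself is feasible. Therefore
$$\|B-\Theta\|^2\le\|B-\Theta\|_\sharp\,\|B-\Theta\|_\flat\le3\Lambda_1\cdot7\tau=\eta^2 .$$

The number of calls is at most $k(1+\Lambda_1^2/\tau^2)$, and we divide the failure probability $\delta$ equally among them. Their number, inverse accuracies and inverse failure probabilities are polynomial in $\Lambda/(\eta\delta)$. So $\Theta$ is affordable. In particular, $T_n$ is affordable for all $n\le2m$, which settles even $k$.

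*Step 3: the top tensor for odd $k$.* Each slice $T_k[i]$ has order $2m$. Use Step 1 with $s=0$ to estimate $\|T_k[i]\|^2$ within $\tau^2$, with failure probability $1/4$. Here $\tau\le1/2$ is chosen below. Take the median of $C\log(2D/\delta)$ independent repetitions, using the same observations for all $i$. With probability at least $1-\delta/2$, all $D$ medians are accurate.

Let $H$ be the set of indices whose median exceeds $2\tau^2$. Then $|H|\le\Lambda_1^2/\tau^2$, and $\|T_k[i]\|\le2\tau$ for $i\notin H$. Setting $y_i=0$ for $i\in H$ preserves the admissibility of $F$. By Theorem 3.5, the part of $T_k$ with no index in $H$ has norm at most $\Lambda^C(2\tau)^\theta$. This is at most $\eta/2$ for $\tau=(\eta/\Lambda)^C$ with a suitable $C$, and we estimate this part by zero.

For $i\in H$, use Step 2 to estimate $T_k[i]$ to accuracy $\eta/(2\sqrt{k|H|})$, with failure probability $\delta/(2|H|)$. Read each remaining entry of $T_k$ from the slice of its first index in $H$. These entries have total squared error at most $\eta^2/4$. Hence $T_k$ is affordable. ∎

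### 4.2. The lower bounds and the sample complexity

**Proposition 4.4.** There are $c,\varepsilon_0>0$ such that the following hold for $d\ge k$ and $\varepsilon\le\varepsilon_0$.

(i) If $\mathbb E\|\bar g-g\|_{L^1}\le\varepsilon$ for all $g\in\mathcal G_d$ with uniform marginals, then $M\ge c\,d^m\varepsilon^{-2}$.

(ii) $M^{\rm lin}(\varepsilon,d)\ge\binom dk/(4\varepsilon^2)$.

*Proof.* Write $\chi_u(x)=\prod_{j\in u}e_1(x_j)$. For $\sigma\in\{-1,1\}^d$, write $\sigma_u=\prod_{j\in u}\sigma_j$. The Markov kernel $\prod_j(1+\sigma_je_1(x_j)/\sqrt2)$ maps a density $G=\sum_u\hat G(u)\sigma_u$ on $\{-1,1\}^d$ to the density $\sum_u2^{-|u|/2}\hat G(u)\chi_u$ on $[0,1]^d$.

(i) Let $u$ run over the $N=\binom{d-m}{m}\ge c\,d^m$ subsets of $\{m+1{:}d\}$ of size $m$. For $\omega\in\{-1,1\}^N$ and $0<\eta\le1$, put
$$a_\omega=N^{-1/2}\sum_u\omega_u\sigma_u,\qquad G_\omega=\frac{(\sigma_{\{1{:}m\}}+\eta a_\omega)^2}{1+\eta^2}.$$
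Let $g_\omega$ be the image of the density $G_\omega$. It contains only terms of even order at most $2m$, so its marginals are uniform. By (2.1), $\|G_\omega-1\|_{L^2}\le2\eta+3^m\eta^2$. Hence $g_\omega\in\mathcal G_d$ for all $\eta$ below a constant.

Let $\Delta(\omega,\omega')$ be the Hamming distance. The terms containing $\sigma_{\{1{:}m\}}$ give $\|g_\omega-g_{\omega'}\|_{L^2}\ge c\eta\sqrt{\Delta/N}$. By Lemma 4.1 with $K=1$ and $p=4$, the $L^4$- and $L^2$-norms of this difference are comparable. Hölder's inequality then gives
$$\|g_\omega-g_{\omega'}\|_{L^1}\ge c\eta\,\Delta(\omega,\omega')/N .\tag{4.5}$$

If $\Delta=1$, then $\|\sqrt{G_\omega}-\sqrt{G_{\omega'}}\|_{L^2}^2\le4\eta^2/N$, and a Markov kernel does not increase this distance. So for $M\le N/(16\eta^2)$, the laws of neighbouring samples have squared Hellinger distance at most $1/4$. By Assouad's lemma [19, Theorem 2.12], every estimator $\bar\omega$ then has $\max_\omega\mathbb E\Delta(\bar\omega,\omega)\ge N/4$.

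Take for $g_{\bar\omega}$ the member of the family nearest to $\bar g$ in $L^1$. By (4.5), $\max_\omega\mathbb E\|\bar g-g_\omega\|_{L^1}\ge c\eta$. Choosing $\eta=C\varepsilon$ proves (i).

(ii) Put $\eta=\min(R,2^{-k/2})$ and let $\varepsilon\le\eta/2$. The class contains $1$ and $1\pm\eta\chi_u$ for all $|u|=k$. Suppose the linear estimator with kernel $\mathcal L$ has MISE at most $\varepsilon^2$, and put $\ell_u(y)=\langle\mathcal L(\cdot,y),\chi_u\rangle$.

Under both densities $1\pm\eta\chi_u$, the coefficient of $\chi_u$ has bias at most $\varepsilon$. Subtracting the two biases gives $\langle\ell_u,\chi_u\rangle\ge1-\varepsilon/\eta\ge1/2$. Thus $\ell_u(Y)$ has variance at least $1/4$ under the uniform density. By Bessel's inequality, the MISE at that density is at least $\binom dk/(4M)$. ∎

Combining Propositions 4.3 and 4.4, we obtain the main theorem.

**Theorem 4.5.** Let $k\ge2$ and $\alpha,R>0$. There are $c,C,\varepsilon_0>0$, depending only on $k,\alpha,R$, such that for all $d\ge k$ and $0<\varepsilon\le\varepsilon_0$,
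$$c\,d^{\lfloor k/2\rfloor}\varepsilon^{-2}\le M^*(\varepsilon,d)\le d^{\lfloor k/2\rfloor}\Big(\frac{\log d}{\varepsilon}\Big)^C,$$
$$c\,d^{k}\varepsilon^{-2}\le M^{\rm lin}(\varepsilon,d)\le d^k\varepsilon^{-C}.$$

*Proof.* The lower bounds follow from Proposition 4.4. For the upper bounds, take $K=\lceil(2R/\varepsilon)^{1/\alpha}\rceil$.

Apply Proposition 4.3 with $\eta=\varepsilon/2$ and $\delta=\min(1/2,\varepsilon^2/(16R^2))$. Let $\bar g$ be the projection of $1+\sum_n\langle\bar T_n,\Phi_n\rangle/n!$ onto the ball $\{\|\cdot-1\|_{L^2}\le R\}$, which contains $g$. By (4.1), the squared error is at most $3\varepsilon^2/4$ with probability at least $1-\delta$. It never exceeds $4R^2$, so the MISE is at most $\varepsilon^2$. The sample size is as claimed because $K\le\varepsilon^{-C}$ and $\Lambda\le(\log d/\varepsilon)^C$.

For the linear bound, use the sample means of the $\Phi_n(Y_i)$ in (4.1). The MISE is then at most $\varepsilon^2/4+CD^k/M$. ∎

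**Remark 4.6.** Consider weights $\Gamma_1\ge\Gamma_2\ge\dots\ge0$ that are independent of $d$. That is, drop the restriction on the order in Definition 2.1, and divide each term of the sum by $\Gamma_n$, where $n$ is the number of nonzero entries of $\boldsymbol h$. If $\Gamma_{2l}>0$, the resulting class contains $\mathcal G_d(2l,\alpha,R\sqrt{\Gamma_{2l}})$. So for $t\ge1$, Theorem 4.5 shows that $d^{t+o(1)}$ samples suffice at every fixed accuracy if and only if $\Gamma_{2\lfloor t\rfloor+2}=0$. In particular, no power of $d$ suffices at all accuracies for the unweighted Korobov space on the unit cube considered in [22].

**Remark 4.7.** The exponent of $\varepsilon^{-1}$ in the upper bound for $M^*$ must grow with $k$. To see this, let $N=\binom dk$ and $a_\omega=N^{-1/2}\sum_{|u|=k}\omega_u\sigma_u$. By Hoeffding's inequality, $\max_\sigma|a_\omega(\sigma)|\le2\sqrt d$ for at least half of all $\omega$. For large $d$, these include $e^{cN}$ sign vectors at mutual Hamming distance at least $N/4$.

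For $\eta=1/(2\sqrt d)$, the functions $1+\eta a_\omega$ are then densities with Kullback–Leibler divergence at most $\eta^2$ from the uniform one. Fano's inequality, applied to their images in $\mathcal G_d$, gives $M^*(c/\sqrt d,d)\ge c\,d^{k+1}$. The exponent is therefore at least $2(k-m+1)$.

## 5. Density estimation on $\mathbb R^d$

On $\mathbb R^d$ we impose the structure on the copula and leave the marginals unknown. Let $f$ have marginal densities $f_j$ with distribution functions $P_j$, and write
$$f(x)=g(P(x))\,\rho(x),\qquad P(x)=(P_j(x_j))_{j\le d},\qquad\rho(x)=\prod_{j=1}^df_j(x_j).\tag{5.1}$$
We assume that the copula density $g$ belongs to $\mathcal G_d$. To estimate $f$ itself, we also assume that the marginals are continuously differentiable and that
$$|f_j(t)|+|f_j'(t)|\le L_0e^{-\beta|t|}\qquad(t\in\mathbb R,\ 1\le j\le d)\tag{5.2}$$
for fixed $L_0,\beta>0$. This is a univariate, first-order form of the decay condition in [22]. The following lemma is proved in Appendix C.

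**Lemma 5.1.** Under (5.2), the histogram $\bar f_j$ with bins of width $N^{-1/2}$, computed from $N\ge2$ samples, satisfies
$$\mathbb E\big\|\bar f_j^{1/2}-f_j^{1/2}\big\|_{L^2(\mathbb R)}^2\le CN^{-1/2}\log N .$$

**Theorem 5.2.** Let $d\ge k$ and $\varepsilon\le\varepsilon_0$, and let $f$ be given by (5.1) with $g\in\mathcal G_d$ and unknown marginals.

(i) With no condition on the marginals, $g$ can be estimated with MISE at most $\varepsilon^2$ from $d^m(\log d/\varepsilon)^C$ samples.

(ii) Under (5.2), there is an estimator with $\mathbb E\|\bar f-f\|_{L^1(\mathbb R^d)}\le\varepsilon$ that uses $d^{\max(m,2)}(\log d/\varepsilon)^C$ samples. Here $C$ may also depend on $L_0$ and $\beta$.

(iii) Both problems require at least $c\,d^m\varepsilon^{-2}$ samples, even if the marginals are known.

*Proof.* (i) Choose $K,\eta,\delta$ as in the proof of Theorem 4.5, and then halve $\delta$. Compute the empirical distribution functions $\hat P_j$ from a pilot sample of size $N_0$.

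The Dvoretzky–Kiefer–Wolfowitz inequality [12], $\mathbb P(\|\hat P_j-P_j\|_\infty>t)\le2e^{-2N_0t^2}$, gives $\mathbb E\|\hat P_j-P_j\|_\infty^2\le1/N_0$. So with probability at least $1-\delta$,
$$\zeta_0^2:=\sum_j\|\hat P_j-P_j\|_\infty^2\le d/(N_0\delta).$$
Condition on such a pilot sample.

For a new observation $Y$, the vector $U=P(Y)$ has density $g$. Almost surely $\hat P(Y)=\psi(U)$, where $\psi_j=\hat P_j\circ P_j^{-1}$ on $(0,1)$. Moreover $|\psi_j(t)-t|\le\|\hat P_j-P_j\|_\infty$.

If $\zeta_0\le1$, Lemma 4.1 and (4.3) show that $\Xi_n=\Phi_n(\hat P(Y))$ satisfies (4.2) with $\zeta=\Lambda^C\zeta_0$. Taking $N_0=d(\log d/\varepsilon)^C$ makes $\zeta$ small enough for Proposition 4.3. Since $m\ge1$, the pilot sample is within the claimed budget. We finish as in Theorem 4.5.

(ii) Let $\bar g$ be the estimator from (i) for accuracy $\varepsilon/2$. It has the form $1+\sum_n\langle B_n,\Phi_n\rangle$ with $\|B_n\|\le R$, and $\|\bar g\|_{L^2}\le1+R$. Let $\bar f_j$ be histograms from $N_1$ samples. Define $\bar P$ and $\bar\rho$ from them as in (5.1), and put
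$$\bar f=(\bar g\circ\bar P)\,\bar\rho,\qquad\zeta_1^2=\sum_j\big\|\bar f_j^{1/2}-f_j^{1/2}\big\|_{L^2}^2 .$$
The standard inequalities for the Hellinger distance give
$$\|\bar\rho^{1/2}-\rho^{1/2}\|_{L^2}\le\zeta_1,\qquad\sum_j\|\bar P_j-P_j\|_\infty^2\le\zeta_1^2 .$$

Suppose $\zeta_1\le1$. Lemma 4.1 with $\psi_j=\bar P_j\circ P_j^{-1}$ gives $\|\bar g\circ\bar P-\bar g\circ P\|_{L^2(\rho)}\le\Lambda^C\zeta_1$. By the Cauchy–Schwarz inequality,
$$\int|\bar g\circ\bar P|\,|\bar\rho-\rho|\le\zeta_1\big(\|\bar g\circ\bar P\|_{L^2(\bar\rho)}+\|\bar g\circ\bar P\|_{L^2(\rho)}\big)\le\Lambda^C\zeta_1 .$$
The triangle inequality now yields
$$\|\bar f-f\|_{L^1}\le\Lambda^C\zeta_1+\|\bar g-g\|_{L^2}.$$
This also holds when $\zeta_1>1$, since $\|\bar f-f\|_{L^1}\le2+R$.

By Lemma 5.1, $\mathbb E\zeta_1^2\le CdN_1^{-1/2}\log N_1$. So $N_1=d^2(\log d/\varepsilon)^C$ suffices.

(iii) With known marginals, the map $P$ reduces both problems to Proposition 4.4(i). ∎

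**Remark 5.3.** Neither estimator needs a truncation box, so the scaling parameter of the PSKK method does not arise. The estimator in (i) is invariant under increasing transformations of the coordinates. Replacing $\bar f$ by its normalized positive part gives a density and at most doubles the $L^1$-error.

## 6. Implementing the method

Algorithm 1 summarizes the estimator. The accuracies and sample sizes of the individual steps are those in the proofs above.

**Algorithm 1** (estimation through low-rank flattenings)

*Input:* the samples and the parameters $k,\alpha,R,\varepsilon$.

1. On $\mathbb R^d$, transform the data by the empirical marginal distribution functions of a pilot sample.
2. Fix $K$ and form the tensors $\Phi_n$ of the observations.
3. For $n\le2m$, estimate $T_n$ recursively. Use the sample mean for a contraction of order at most $m$. Otherwise compute the leading eigenvectors of the Gram matrices, estimate the contractions with these eigenvectors, and solve (4.4).
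4. If $k$ is odd, find the large slices of $T_k$ and estimate them as in step 3.
5. Return the projection $\bar g$ of $1+\sum_n\langle\bar T_n,\Phi_n\rangle/n!$. Under (5.2), also return $\bar f=(\bar g\circ\bar P)\bar\rho$.

### 6.1. Computational complexity

We count arithmetic operations and evaluations of the basis functions. Each tensor has at most $D^k$ entries. The recursion has depth at most $k$ and makes $(\log d/\varepsilon)^C$ calls.

Problem (4.4) is a semidefinite feasibility problem, because $\|B\|_\sharp$ is the least sum of nuclear norms $\sum_S\|B^S_{[S]}\|_{\rm nuc}$ over the decompositions $B=\sum_SB^S$. When the preceding estimates are accurate, the feasible set contains all symmetric tensors within distance $\min(\tau,D^{-k})$ of $\Theta$. The ellipsoid method [8] then finds a feasible point in polynomial time.

If a rank bound, the bound on $|H|$, or the iteration limit is exceeded, the call returns zero. This happens only on the failure events already counted. The estimators of Theorems 4.5 and 5.2 therefore run in time $(d/\varepsilon)^C$.

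## 7. Conclusion

For densities with mixed smoothness and interactions of order $k$, the exponent of $d$ in the sample complexity is $\lfloor k/2\rfloor$. A polynomial-time estimator attains it, whereas the exponent for linear estimators is $k$. Non-negativity, which kernel methods use at most as a final correction, thus changes the order of the sample size in high dimensions.

Three points remain open. First, our exponent of $\varepsilon^{-1}$ is large and not optimized, and Remark 4.7 gives only a lower bound for it. For fixed $d$ and very small $\varepsilon$, a linear estimator has the better guarantee. Second, we do not know whether the logarithmic factors in $d$ are needed, nor the exact exponent of $d$ in Theorem 5.2(ii) for $k=2,3$. Third, the algorithm has not been tested numerically, and a practical version would have to avoid storing full tensors.

## Appendix A. Proof of Lemma 4.1

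Fix $p\ge2$. Call a random vector $V$ *$L$-bounded* if $\|\langle a,V\rangle\|_{L^p}\le L\|a\|$ for all $a$. By Minkowski's inequality in $L^{p/2}$, every matrix $W$ then satisfies
$$(\mathbb E\|WV\|^p)^{1/p}\le L\|W\| .\tag{A.1}$$
Conditioning on one factor shows that the tensor product of independent $L$-bounded and $L'$-bounded vectors is $LL'$-bounded.

Colour each $j\in\{1{:}d\}$ independently and uniformly with one of $n$ colours. Let $\phi^{(l)}$ retain the entries of $\phi$ whose coordinate $j$ has colour $l$. Then $\Phi_n$ equals $n^n$ times the average of $\phi^{(1)}\otimes\dots\otimes\phi^{(n)}$ over the colourings.

Fix a colouring and let $x$ be uniform on $[0,1]^d$. The $n$ factors are independent. Each $\langle a,\phi^{(l)}(x)\rangle$ is a sum over $j$ of independent centred terms bounded by $\sqrt{2K}\|a_j\|$, where $a_j$ is the $j$th block of $a$. By Hoeffding's inequality, each factor is $C\sqrt{Kp}$-bounded. This proves the first bound.

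For the second, $|e_h'|\le9h$ gives $\|\phi(\psi(x))-\phi(x)\|\le9K^{3/2}\zeta$ for every $x$. Hence $\phi^{(l)}\circ\psi-\phi^{(l)}$ is $9K^{3/2}\zeta$-bounded, and $\phi^{(l)}\circ\psi$ is $C\sqrt{K^3p}$-bounded. Factors of different colours remain independent. Replace the $n$ factors one at a time and average over the colourings. ∎

## Appendix B. Proof of Lemma 4.2

The centred matrix $\Xi_0=\Xi-\Theta$ satisfies the moment assumption with $2L$ in place of $L$. Also $\|\Theta\|\le CL$, since $\|\Theta\|^2=\mathbb E\langle\Theta,\Xi\rangle$.

Let $W$ be a fixed matrix with $D_2$ columns and at most $\max(D_1,D_2)$ rows. For unit vectors $u$, (A.1) gives
$$\mathbb E\|W\Xi_0^\top u\|^2\le CL^2\|W\|^2,\qquad\mathbb E\|\Xi_0W^\top u\|^2\le CL^2D_1\|W\|_{\rm op}^2 .$$
It also gives $(\mathbb E\|\Xi_0W^\top\|^p)^{1/p}\le2Lp^{k/2}\sqrt{D_1}\|W\|$.

Apply (2.2) to $N$ independent copies of $\Xi_0W^\top/N$. The first two estimates bound $v$. The third, with $p=2+\log N$, bounds the maximum. Put $Z=\bar\Xi-\Theta$ and $L'=CL(2+\log N)^C$. Since $D_1\le N$ and $D_2\le N^2$, we obtain
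$$\big(\mathbb E\|ZW^\top\|_{\rm op}^2\big)^{1/2}\le L'N^{-1/2}\big(\|W\|+\sqrt{D_1}\,\|W\|_{\rm op}\big).\tag{B.1}$$

Taking $W=I$ gives $\mathbb E\|Z\|_{\rm op}\le L'(\sqrt{D_1}+\sqrt{D_2})/\sqrt N$. Also $\mathbb E\|Z\|\le CL\sqrt{D_1D_2/N}$. With $Z'=\bar\Xi'-\Theta$, write
$$\bar\Xi\,\bar\Xi'^\top-\Theta\Theta^\top=Z\Theta^\top+\Theta Z'^\top+ZZ'^\top .$$
By (B.1), the first two terms have expected operator norm at most $CLL'\sqrt{D_1/N}$. For the last term, condition on $Z'$ and take $W=Z'$ in (B.1). This gives the bound $CL'^2(D_1+\sqrt{D_1D_2})/N$. Since $N\ge D_*$, the lemma follows. ∎

## Appendix C. Proof of Lemma 5.1

Let $f_j^\circ$ be the average of $f_j$ over the bins. Then
$$\big\|(f_j^\circ)^{1/2}-f_j^{1/2}\big\|_{L^2}^2\le\|f_j^\circ-f_j\|_{L^1}\le N^{-1/2}\|f_j'\|_{L^1}\le CN^{-1/2}.$$
A bin with probability $p$ and empirical frequency $\hat p$ satisfies $\mathbb E(\sqrt{\hat p}-\sqrt p)^2\le\min(2p,1/N)$. At most $C\sqrt N\log N$ bins meet the interval $\{|t|\le\beta^{-1}\log N\}$. By (5.2), the other bins have total probability at most $C/N$. Summing over the bins and using the triangle inequality proves the lemma. ∎
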